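\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\card}{card}

\title[Universality with dependent frequencies]{On universality of general Dirichlet series\\ with dependent frequencies}
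\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the universality theorem of Bayart and Kouroupis for convergent general Dirichlet series needs no separation of the frequency and survives a large number of rational relations. For coefficients of regular size, it is enough that the first $N$ frequencies span a $\QQ$-vector space of dimension $N-O(N^{1-\eta})$ for some $\eta>0$, and no error term $N^{1-o(1)}$ is admissible. We also prove that the strip of universality cannot be enlarged, even for series $\sum\pm p^{-s}$. This answers a question of the same authors in the negative.
\end{abstract}
\maketitle

\section{Introduction}

Voronin \cite{Vor} discovered in 1975 that the vertical translates of the Riemann zeta function approximate every zero-free holomorphic function on suitable compact subsets of $\{1/2<\Re s<1\}$. Many extensions of this fact are described in \cite{Mat}. We are concerned with general Dirichlet series
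$$D(s)=\sum_{n\ge1}a_ne^{-\lambda_ns},$$
whose frequency $(\lambda_n)$ is nonnegative, strictly increasing and unbounded.

Let $\Omega$ be a domain in the half-plane of convergence. We call $D$ {\bf strongly universal} in $\Omega$ if the set
$$\Big\{\tau\ge0:\ \sup_{s\in K}|D(s+i\tau)-f(s)|<\veps\Big\}$$
has positive lower density whenever $\veps>0$, $K\subset\Omega$ is compact with connected complement, and $f$ is continuous on $K$ and holomorphic in its interior. We call $D$ {\bf universal} if this holds for zero-free $f$. With the abscissas recalled in Subsection \ref{sec:absc}, put
$$S(D)=\Big\{\frac{\sigma_c(D)+\sigma_a(D)}2<\Re s<\sigma_a(D)\Big\}.$$
Following work of Laurin\v{c}ikas, Schwarz and Steuding \cite{LSS} and of Bayart \cite{Bay}, Bayart and Kouroupis proved the next result \cite[Theorem 1.1]{BK}.

\begin{theoremA}
Suppose that $(\lambda_n)$ is $\QQ$-linearly independent and satisfies the separation condition {\rm(WLC)} of \cite{BK}. Suppose also that, for all $\alpha,\beta>0$ and all large $x$,
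$$\sum_{\lambda_n\in[x,x+\alpha/x^2]}|a_n|\gtrsim e^{(\sigma_a(D)-\beta)x}.$$
Then $D$ is strongly universal in $S(D)$.
\end{theoremA}

The most restrictive of these hypotheses is independence. It makes the phases $e^{-i\lambda_n\tau}$ behave like independent random variables, and it cannot simply be dropped. Indeed, if $(p_n)$ denotes the sequence of primes, then $(1-2^{3/4-s})\sum_{n\ge2}(-1)^np_n^{-s}$ has periodically spaced zeros and is not universal in the critical strip. The difficulties caused by rational relations are familiar from the Hurwitz zeta function with an algebraic parameter, see \cite{SS,Mine}. Our aim is to find out how many relations Theorem A can tolerate.

Call an index $n$ {\bf new} if $\lambda_n$ is not in the $\QQ$-linear span of $\lambda_1,\dots,\lambda_{n-1}$.

\begin{theorem}\label{thm:main}
Let $D$ be a Dirichlet series with an arbitrary frequency and let $\cN$ be a set of new indices. Let $V$ be the additive group generated by $\{\lambda_n:\ n\in\cN\}$, and put
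$$D'(s)=\sum_{m\notin\cN}a_me^{-\lambda_ms},\qquad \nu=\limsup_{x\to\infty}\frac1x\log\card\{n\in\cN:\ \lambda_n\le x\}.$$
Assume the following.
\begin{enumerate}[\rm(a)]
\item For all $\alpha,\beta>0$ and all large $x$,
\begin{equation}\label{eq:dens}
\sum_{n\in\cN,\ \lambda_n\in[x,x+\alpha]}|a_n|\ge e^{(\sigma_a(D)-\beta)x}.
\end{equation}
\item There is $\eta_0>0$ such that, uniformly in $u\in\RR$ and $x\ge0$,
$$\sum_{m\notin\cN,\ \lambda_m\in[x,x+1]\cap(u+V)}|a_m|\lesssim e^{(\sigma_a(D)-\eta_0)x}.$$
\item Either $D'=0$, or $\nu<\infty$ and $\sigma_2(D')\le\sigma_a(D)-\nu/2$.
\end{enumerate}
Then $D$ is strongly universal in $S(D)$.
\end{theorem}

Condition (b) holds as soon as $\sigma_a(D')<\sigma_a(D)$. Condition (c) says that the other terms are not heavier than those indexed by $\cN$, and it is automatic when $\log|a_n|/\lambda_n$ converges. Taking $\cN=\NN$, we recover Theorem A without (WLC) and with a weaker density assumption.

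\begin{corollary}\label{cor:indep}
If $(\lambda_n)$ is $\QQ$-linearly independent and {\rm(a)} holds with $\cN=\NN$, then $D$ is strongly universal in $S(D)$.
\end{corollary}

Now let $r(N)$ be the dimension of the $\QQ$-linear span of $\lambda_1,\dots,\lambda_N$. Theorem A requires $r(N)=N$.

\begin{corollary}\label{cor:rank}
Suppose that $\log|a_n|/\lambda_n$ has a finite limit and that {\rm(a)} holds with $\cN=\NN$. If
$$N-r(N)=O(N^{1-\eta})\quad\text{for some }\eta>0,$$
then $D$ is strongly universal in $S(D)$.
\end{corollary}

In particular, this rank condition can replace independence in Corollaries 1.2 and 1.3 of \cite{BK}. For ordinary Dirichlet series we obtain the following.

\begin{corollary}\label{cor:ord}
Let $D(s)=\sum_na_nn^{-s}$, where $a_n=O(n^\veps)$ for every $\veps>0$ and $\log|a_p|=o(\log p)$ along the primes. Suppose that the sum of $|a_n|$ over the composite $n\le N$ is $O(N^{1-\eta})$ for some $\eta>0$. Then $D$ is strongly universal in $\{(1+\sigma_c(D))/2<\Re s<1\}$.
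\end{corollary}

For instance, let $q_1<q_2<\cdots$ list the primes together with any set of positive integers having $O(N^{1-\eta})$ elements up to $N$. Then $\sum_n(-1)^nq_n^{-s}$ is strongly universal in the whole critical strip. When $\eta$ is small, the added terms need not converge absolutely in most of that strip.

The conditions on the relations cannot be relaxed.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[\rm(i)]
\item Let $(\delta_N)$ be any positive sequence tending to $0$. Corollary \ref{cor:rank} becomes false if its rank condition is replaced by $N-r(N)=O(N^{1-\delta_N})$.
\item Let $\veps>0$. Theorem \ref{thm:main} becomes false if the inequality in {\rm(c)} is replaced by $\sigma_2(D')\le\sigma_a(D)-\nu/2+\veps$.
\end{enumerate}
\end{theorem}

Nor can the strip be enlarged. That its left edge is optimal for mean values goes back to Bohr, and was refined recently by Brevig and Kouroupis \cite{BrK}. We show that universality itself may stop there.

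\begin{theorem}\label{thm:strip}
For every $\theta\in(0,1)$ there are signs $X_n=\pm1$ such that $D(s)=\sum_nX_np_n^{-s}$ has $\sigma_c(D)=\theta$, is strongly universal in $\{(1+\theta)/2<\Re s<1\}$, and is universal in no domain that meets $\{\theta<\Re s<(1+\theta)/2\}$.
\end{theorem}

The case $\theta=1/2$ gives a negative answer to \cite[Question 6.2]{BK}.

We work with the random model introduced by Bagchi \cite{Bag}. To reach a given target, we bias the phases indexed by $\cN$ with a Riesz product. This disturbs the dependent terms, and we cancel the disturbance by biasing later phases. The idea of spending free phases to cancel dependent ones is due to Cassels \cite{Cas}. Here each correction creates further disturbances, so we have to show that the process stops. Two estimates achieve this. A convexity argument shows that a bias always causes a disturbance of smaller exponential order than its own effect. A polynomial inequality shows that this remains true when the biases depend on the past.

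\subsection*{Organisation of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} describes the random model and collects three approximation lemmas.
\item Section \ref{sec:landau} removes the separation condition from Landau's mean value theorem.
\item Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.
\item Section \ref{sec:ex} derives the corollaries.
\item Section \ref{sec:counter} proves Theorems \ref{thm:sharp} and \ref{thm:strip} and discusses what remains open.
\end{itemize}

\subsection*{Notation}
We write $A\lesssim B$ when $A\le CB$ for a constant $C$. We put $e_y(s)=e^{-ys}$ and $D_{<y}=\sum_{\lambda_n<y}a_ne_{\lambda_n}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Abscissas of convergence}\label{sec:absc}
The numbers $\sigma_c(D)$, $\sigma_a(D)$ and $\sigma_2(D)$ are the infima of the real $\sigma$ for which, respectively,
$$\sum_na_ne^{-\lambda_n\sigma},\qquad\sum_n|a_n|e^{-\lambda_n\sigma},\qquad\sum_n|a_n|^2e^{-2\lambda_n\sigma}$$
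converge. For the series $D$ under study we assume that $\sigma_c(D)$ and $\sigma_a(D)$ are finite. We may also assume that they are distinct, since otherwise $S(D)$ is empty. One has $\sigma_2(D)\le(\sigma_c(D)+\sigma_a(D))/2$.

\subsection{From the random model to universality}
Let $\Gamma$ be the subgroup of $\RR$ generated by the $\lambda_n$, with the discrete topology. Let $\bm$ be the Haar probability measure of its compact dual group, and let $\EE$ be the corresponding expectation. For a character $\chi$ of $\Gamma$ we write $\chi_n=\chi(\lambda_n)$. The functions $\chi\mapsto\chi_n$ are orthonormal.

Throughout, $K$ is a closed rectangle with sides parallel to the axes, and $\|\cdot\|$ is the norm of $L^2(K)$ for the normalised area measure. If $K\subset\{\Re s>\sigma_2(D)\}$, then the series
$$D_\chi=\sum_na_n\chi_ne_{\lambda_n}$$
converges in $L^2(\bm;L^2(K))$. The following reduction is standard, see \cite{Bag,Bay}.

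\begin{lemma}\label{lem:transfer}
Suppose that, for every rectangle $K\subset S(D)$,
\begin{equation}\label{eq:besic}
\lim_{y\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\|(D-D_{<y})(\cdot+i\tau)\|^2\,d\tau=0
\end{equation}
along integers $y$, and that $\bm\{\|D_\chi-f\|<\veps\}>0$ for every polynomial $f$ and every $\veps>0$. Then $D$ is strongly universal in $S(D)$.
\end{lemma}

\begin{proof}
Let $p=\bm\{\|D_\chi-f\|<\veps\}$. For large $y$, the open set
$$\Big\{\chi:\ \Big\|\sum_{\lambda_n<y}a_n\chi_ne_{\lambda_n}-f\Big\|<2\veps\Big\}$$
has measure at least $p/2$. By Weyl's criterion, the characters $\gamma\mapsto e^{-i\gamma\tau}$, $\tau\ge0$, are equidistributed for $\bm$. Hence $\|D_{<y}(\cdot+i\tau)-f\|<2\veps$ on a set of lower density at least $p/2$. By \eqref{eq:besic}, for large $y$ the set where $\|(D-D_{<y})(\cdot+i\tau)\|\ge\veps$ has upper density at most $p/4$. So $\|D(\cdot+i\tau)-f\|<3\veps$ on a set of positive lower density.

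For holomorphic functions, $\|\cdot\|$ controls the supremum norm on compact subsets of the interior of $K$. Mergelyan's theorem completes the proof.
\end{proof}

\subsection{Two lemmas on approximation by exponentials}
The first lemma is a form of the usual Hahn--Banach step in proofs of universality.

\begin{lemma}\label{lem:HB}
Let $\theta>\max_K\Re s$, $x_0\ge0$ and $\veps>0$. Every entire function $g$ is a limit in $L^2(K)$ of finite sums $\sum_i\gamma_ie_{u_i}$ with $u_i\ge x_0$ and $\sum_i|\gamma_i|e^{-\theta u_i}\le\veps$.
\end{lemma}

\begin{proof}
These sums form a convex balanced set. If $g$ is not in its closure, there is $\varphi\in L^2(K)$ such that $\int_Kg\varphi\ne0$ and $\Phi(u):=\int_Ke_u\varphi=O(e^{-\theta u})$ as $u\to+\infty$. The function $\int_0^\infty\Phi(u)e^{uw}du$ is holomorphic for $\Re w<\theta$. To the left of $K$ it coincides with the Cauchy integral $\int_K\varphi(s)(s-w)^{-1}$, which is holomorphic off $K$ and vanishes at infinity. Since $\{\Re w<\theta\}\setminus K$ is connected, the two functions define one entire function, which must be zero. Expanding at infinity, we see that $\varphi$ annihilates all polynomials, hence also $g$. This is a contradiction.
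\end{proof}

Given $\alpha>0$ with $1/\alpha\in\NN$, we put $y_l=l\alpha$ and $I_l=[y_l,y_{l+1})$ for $l\ge0$. We call the $I_l$ windows.

\begin{lemma}\label{lem:interp}
Let $K\subset\{\Re s\ge0\}$, $0<\eta<1$ and $A>0$. If $\alpha$ is small enough, then the following holds for all large $y$. Given probability measures $\mu_l$ on the windows $I_l$, there are real numbers $c_l(y)$, vanishing unless $y<y_l\le2y$, such that
$$\sum_l|c_l(y)|\le e^{\eta y}\qquad\text{and}\qquad\Big\|e_y-\sum_lc_l(y)\int e_u\,d\mu_l(u)\Big\|\le e^{-Ay}.$$
\end{lemma}

\begin{proof}
Let $L=\lfloor\eta y/3\rfloor$, let $l_0$ be the least index with $y_{l_0}>y$, and put $l_i=l_0+2i$ for $0\le i<L$. If $p$ is a real polynomial of degree less than $L$, then $\int p\,d\mu_{l_i}=p(\xi_i)$ for some $\xi_i$ in the closure of $I_{l_i}$. We have $0<\xi_j-y\le2(j+1)\alpha$ and $|\xi_i-\xi_j|\ge|i-j|\alpha$. Lagrange's formula gives
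$$|p(y)|\le\max_i|p(\xi_i)|\sum_{i<L}\frac{2^{L-1}L!}{i!\,(L-1-i)!}\le8^L\max_i\Big|\int p\,d\mu_{l_i}\Big|.$$
By duality there are real numbers $c_{l_i}$ with $\sum_i|c_{l_i}|\le8^L\le e^{\eta y}$ such that $p(y)=\sum_ic_{l_i}\int p\,d\mu_{l_i}$ for all such $p$, hence also for complex $p$.

Apply this identity to the Taylor polynomial of $u\mapsto e^{-us}$ at $y$, where $s\in K$. With $R=\max_K|s|$, the Taylor remainder on our windows is at most $(2L\alpha R)^L/L!\le(2e\alpha R)^L$. The total error is therefore at most $(16e\alpha R)^L$. This is at most $e^{-Ay}$ if $\alpha$ is small and $y$ is large.
\end{proof}

\subsection{A polynomial inequality}
Let $Q_r=\{z\in\CC:\ |\Re z|\le r,\ |\Im z|\le r\}$, and let $\operatorname{av}_{Q_r}$ denote the average over this square.

\begin{lemma}\label{lem:markov}
If $p$ is a real polynomial of degree at most $d$ in $\Re z$ and $\Im z$, then
$$|p(z)-p(0)|\le2\frac{|z|}r(d+1)^6\operatorname{av}_{Q_r}|p|,\qquad z\in Q_r.$$
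\end{lemma}

\begin{proof}
We may take $r=1$. Expanding $p$ in products of Legendre polynomials gives $\max|p|^2\le(d+1)^4\operatorname{av}|p|^2$, whence $\max|p|\le(d+1)^4\operatorname{av}|p|$. By Markov's inequality, both partial derivatives of $p$ are bounded on $Q_1$ by $d^2\max|p|$.
\end{proof}

\section{Landau's theorem for an arbitrary frequency}\label{sec:landau}

Landau \cite{Lan} proved the mean value formula for $\sigma>(\sigma_c(D)+\sigma_a(D))/2$ under a separation condition, which was relaxed to (WLC) in \cite{BK}. Broucke and Hilberdink \cite{BH} obtained a related formula without separation for series with positive coefficients. The argument behind Gallagher's lemma \cite{Gal} shows that separation is never needed.

\begin{theorem}\label{thm:landau}
Let $\Sigma$ be a compact subset of $((\sigma_c(D)+\sigma_a(D))/2,+\infty)$. There are $C,\delta>0$ such that
$$\frac1{2T}\int_{-T}^T|(D-D_{<y})(\sigma+it)|^2\,dt\le Ce^{-\delta y}$$
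for all $\sigma\in\Sigma$, all $T>0$ and all integers $y\ge0$. In particular, \eqref{eq:besic} holds for every rectangle $K\subset S(D)$.
\end{theorem}

\begin{proof}
Choose $\sigma'>\sigma_c(D)$ and $\sigma''>\sigma_a(D)$ with $\delta:=2\min\Sigma-\sigma'-\sigma''>0$. Fix an integer $x\ge0$. Put $b_n=a_ne^{-\lambda_n\sigma}$ if $\lambda_n\in[x,x+1)$ and $b_n=0$ otherwise, and let
$$B_x(t)=\sum_nb_ne^{-i\lambda_nt},\qquad\phi(u)=\sum_{u-1/T<\lambda_n\le u}b_n.$$
The partial sums of $D(\sigma')$ are bounded, so Abel summation gives $\|\phi\|_\infty\lesssim e^{(\sigma'-\sigma)x}$. Moreover,
$$\|\phi\|_1\le T^{-1}\sum_n|b_n|\lesssim T^{-1}e^{(\sigma''-\sigma)x}.$$
Both bounds are uniform in $\sigma\in\Sigma$ and $T>0$. For $|t|\le T$ we have
$$|\widehat\phi(t)|=|B_x(t)|\,\Big|\frac{2\sin(t/2T)}t\Big|\ge\frac{|B_x(t)|}{2T}.$$
By Plancherel's theorem,
$$\frac1T\int_{-T}^T|B_x(t)|^2\,dt\lesssim T\|\phi\|_2^2\le T\|\phi\|_\infty\|\phi\|_1\lesssim e^{-\delta x}.$$
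Since $(D-D_{<y})(\sigma+it)=\sum_{x\ge y}B_x(t)$, Minkowski's inequality gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section we assume (a), (b) and (c), and we write $b=\sigma_a(D)$. By Lemma \ref{lem:transfer} and Theorem \ref{thm:landau}, it is enough to prove the following statement.

\begin{theorem}\label{thm:support}
For every rectangle $K\subset\{\sigma_2(D)<\Re s<b\}$, every polynomial $f$ and every $\veps>0$, we have $\bm\{\|D_\chi-f\|\le4\veps\}>0$.
\end{theorem}

\subsection{The weight of the relations}
The numbers $\lambda_n$, $n\in\cN$, are $\QQ$-linearly independent, so the corresponding $\chi_n$ are independent and uniformly distributed on the unit circle. For $t\ge0$ and $\gamma\in\Gamma$, put
$$w_t(\gamma)=\exp\Big(-t\sum_{n\in\cN}|k_n|\lambda_n\Big)\quad\text{if }\gamma=\sum_{n\in\cN}k_n\lambda_n\text{ is a finite sum with }k_n\in\{-1,0,1\},$$
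and $w_t(\gamma)=0$ otherwise. For an integer $x\ge0$, let $E_x=\{m\notin\cN:\ \lambda_m\in[x,x+1)\}$ and
$$\rho_t(x)=\sum_{m,m'\in E_x}|a_m||a_{m'}|\,w_t(\lambda_m-\lambda_{m'}).$$

\begin{lemma}\label{lem:convex}
Suppose that $D'\ne0$ and $0<t<\nu/2$. As $x\to\infty$,
$$\rho_t(x)\le\exp\Big(\Big(2(b-t)-\eta_0\Big(1-\frac{2t}\nu\Big)+o(1)\Big)x\Big).$$
\end{lemma}

\begin{proof}
If $w_0(\lambda_m-\lambda_{m'})\neq0$, then $\lambda_{m'}\in\lambda_m+V$. Hence (b) gives $\rho_0(x)\le e^{(2b-\eta_0+o(1))x}$.

Now let $t^*>\nu/2$, so that $\sum_{n\in\cN}e^{-2t^*\lambda_n}<\infty$. Put
$$Y=\sum_{m\in E_x}|a_m|\chi_m,\qquad\Pi=\prod_{n\in\cN,\ \lambda_n<y}\big(1+2e^{-t^*\lambda_n}\Re\chi_n\big).$$
For $y$ large enough, $\rho_{t^*}(x)=\EE[|Y|^2\Pi]$. Let $q$ be an even integer. For $0\le c\le1$ we have $\EE(1+2c\,\Re\chi_n)^q=1+O_q(c^2)$. By independence, $\|\Pi\|_{L^q(\bm)}\le C_q$ for all $y$. H\"older's inequality gives
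$$\rho_{t^*}(x)\le C_q\big(\EE|Y|^2\big)^{1-1/q}\big(\sup|Y|\big)^{2/q}.$$
Here $\sup|Y|\le e^{(b+o(1))x}$, while $\EE|Y|^2\le e^{(2b-\nu+o(1))x}$ by (c). Since $q$ is arbitrary, we obtain $\rho_{t^*}(x)\le e^{(2b-\nu+o(1))x}$.

Finally, another application of H\"older's inequality gives $\rho_t(x)\le\rho_0(x)^{1-t/t^*}\rho_{t^*}(x)^{t/t^*}$. It remains to let $t^*$ decrease to $\nu/2$.
\end{proof}

\subsection{Riesz products with feedback}
Fix $\alpha$ with $1/\alpha\in\NN$ and put $\cN_l=\{n\in\cN:\ \lambda_n\in I_l\}$. Let $\Gamma_y$ be the group generated by the $\lambda_n<y$, and let $\cF_y$ be the $\sigma$-algebra generated by the corresponding $\chi_n$. Then $\EE[\chi(\gamma)\mid\cF_y]$ equals $\chi(\gamma)$ if $\gamma\in\Gamma_y$, and $0$ otherwise. Because the indices in $\cN$ are new,
\begin{equation}\label{eq:new}
\sum_{n\in\cN_l}k_n\lambda_n\notin\Gamma_{y_l}\quad\text{for every nonzero family of integers }(k_n).
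\end{equation}
Thus the family $(\chi_n)_{n\in\cN_l}$ is independent of $\cF_{y_l}$.

Write $a_n=|a_n|\omega_n$ with $|\omega_n|=1$. For $|z|\le1/2$, put
$$\Pi_l(z)=\prod_{n\in\cN_l}\big(1+2\Re(\bar z\,\omega_n\chi_n)\big)\ge0,\qquad T_l(z)F=\EE\big[F\,\Pi_l(z)\mid\cF_{y_l}\big].$$
A {\bf strategy} is a sequence $(z_l)$ of random variables, identically zero for large $l$, such that $z_l$ is $\cF_{y_l}$-measurable and $|z_l|\le1/2$. Since $T_l(z)1=1$, a strategy defines a probability measure
$$\PP=\Big(\prod_l\Pi_l(z_l)\Big)\bm$$
with bounded density. It has the following two properties.
\begin{itemize}
\item[(P1)] Under $\PP$ and conditionally on $\cF_{y_l}$, the variables $\omega_n\chi_n$, $n\in\cN_l$, are independent with mean $z_l$.
\item[(P2)] If $F$ is bounded and $\cF_{y_{l+1}}$-measurable, then $\EE_\PP F=\EE_\PP[T_l(z_l)F]$.
\end{itemize}

If the $z_l$ are constants with $|z_l|\le e^{-ty_{l+1}}$, then expanding the product gives
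\begin{equation}\label{eq:const}
|\EE_\PP\,\chi(\gamma)|\le w_t(\gamma),\qquad\gamma\in\Gamma.
\end{equation}
This may fail for a general strategy. The next lemma shows that, for nonnegative functions, little is lost.

\begin{lemma}\label{lem:feedback}
Let $0<t'<t$ and $u\ge0$. There is a constant $C$ with the following property. Let $(z_l)$ be a strategy with $|z_l|\le e^{-ty_{l+1}}$ whenever $y_l\ge u$. Let $x\ge2$ be an integer, and let $F=\sum_{\gamma\in\Gamma_x}\widehat F(\gamma)\chi(\gamma)$ be a nonnegative trigonometric polynomial. Then
$$\EE_\PP F\le e^{C\log^2x}\sum_\gamma|\widehat F(\gamma)|\big(w_{t'}(\gamma)+2^{-x^2}\big).$$
\end{lemma}

\begin{proof}
Put $W=\sum_\gamma|\widehat F(\gamma)|$, $d=x^2$ and
$$r_l=\tfrac12e^{-t'y_{l+1}},\qquad\kappa_l=4e^{-(t-t')y_{l+1}}(d+1)^6.$$
Choose $l_0$, depending only on $t,t',u$ and $\alpha$, such that for $l\ge l_0$ we have $y_l\ge u$, $2r_l\le1/2$ and $e^{-ty_{l+1}}\le r_l$. Define
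$$S_l=\frac1{1+\kappa_l}\Big(T_l(0)+\kappa_l\operatorname{av}_{z\in Q_{r_l}}T_l(z)\Big).$$

Let $l\ge l_0$. Let $H$ be a nonnegative trigonometric polynomial with spectrum in $\Gamma_{y_{l+1}}$ and with $\sum|\widehat H|\le W$. By \eqref{eq:new}, for each $\gamma$ at most one term in the expansion of $\chi(\gamma)\Pi_l(z)$ survives the conditional expectation. So $T_l(z)\chi(\gamma)$ is either zero or a unimodular multiple of $z^j\bar z^{j'}\chi(\gamma')$ with $\gamma'\in\Gamma_{y_l}$. This has two consequences. First, $S_lH$ is a nonnegative trigonometric polynomial with spectrum in $\Gamma_{y_l}$ and with $\sum|\widehat{S_lH}|\le W$. Second, for fixed $\chi$, the function $P(z)=T_l(z)H(\chi)$ is a polynomial in $z,\bar z$, nonnegative for $|z|\le1/2$, and the moduli of its coefficients add up to at most $W$.

Let $p$ be the part of $P$ of degree at most $d$. Then $p(0)=P(0)$, and $|P-p|\le2^{-d}W$ on $Q_{r_l}$. For $|z|\le e^{-ty_{l+1}}$, Lemma \ref{lem:markov} gives
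$$P(z)\le P(0)+\kappa_l\big(\operatorname{av}_{Q_{r_l}}P+2^{-d}W\big)+2^{-d}W=(1+\kappa_l)\big(S_lH(\chi)+2^{-d}W\big).$$
We may take $z=z_l(\chi)$ here. By (P2),
$$\EE_\PP H\le(1+\kappa_l)\big(\EE_\PP[S_lH]+2^{-d}W\big).$$

We apply this successively for $l=L,L-1,\dots,l_0$, where $L=x/\alpha-1$, starting from $H=F$. Put $F_0=S_{l_0}\cdots S_LF$, with $F_0=F$ if $L<l_0$. We obtain
$$\EE_\PP F\le\prod_{l\ge l_0}(1+\kappa_l)\Big(\EE_\PP F_0+\frac x\alpha\,2^{-d}W\Big).$$
Only $O(\log x)$ of the $\kappa_l$ exceed $1$, each of these is $O(x^{12})$, and the others have a bounded sum. Hence the product is $e^{O(\log^2x)}$.

The function $F_0$ is nonnegative and $\cF_{y_{l_0}}$-measurable, so
$$\EE_\PP F_0\le2^{\card\{n:\ \lambda_n<y_{l_0}\}}\,\EE F_0.$$
Finally, $\EE F_0$ is an average of numbers $\EE[F\prod_{l_0\le l\le L}\Pi_l(\zeta_l)]$ with constants $\zeta_l\in Q_{r_l}$. By \eqref{eq:const}, each of them is at most $\sum_\gamma|\widehat F(\gamma)|w_{t'}(\gamma)$.
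\end{proof}

A bias of size $e^{-tx}$ on the terms of $\cN$ near $x$ has an effect of order $e^{(b-t)x}$. The next proposition says that its effect on the other terms is exponentially smaller.

\begin{proposition}\label{prop:disturb}
Let $0<t_{\max}<b-\sigma_2(D)$. There is $\eta_1>0$, independent of $\alpha$, with the following property. For all $t\in(0,t_{\max}]$ and $u\ge0$ there is a constant $B(t,u)$ such that
$$\EE_\PP\Big\|\sum_{m\in E_x}a_m\chi_mg_m\Big\|\le B(t,u)\,e^{(b-t-\eta_1)x}$$
for every strategy with $|z_l|\le e^{-ty_{l+1}}$ whenever $y_l\ge u$, every integer $x\ge0$, and all nonrandom $g_m\in L^2(K)$ with $\|g_m\|\le1$.
\end{proposition}

\begin{proof}
We may assume that $D'\ne0$ and $x\ge1$. By (a) and the Cauchy--Schwarz inequality, $b\le\sigma_2(D)+\nu/2$, so $t_{\max}<\nu/2$. Apply Lemma \ref{lem:feedback} to $F=\|\sum_{m\in E_x}a_m\chi_mg_m\|^2$, whose spectrum lies in $\Gamma_{x+1}$. This gives
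$$\EE_\PP F\le e^{C\log^2(x+1)}\Big(\rho_{t'}(x)+2^{-x^2}\Big(\sum_{m\in E_x}|a_m|\Big)^2\Big).$$
Taking $t'$ close to $t$ and using Lemma \ref{lem:convex}, we get the claim with $\eta_1=\frac{\eta_0}4(1-2t_{\max}/\nu)$.
\end{proof}

\subsection{Construction of the strategy}

\begin{proof}[Proof of Theorem \ref{thm:support}]
The hypotheses are invariant under real translations of $s$. We may therefore assume that $\min_K\Re s=1$, so that $\|e_y\|\le e^{-y}$ for $y\ge0$. Put $\sigma'=\max_K\Re s$. Then $\sigma_2(D)<1<\sigma'<b$.

\smallskip\noindent\emph{Step 1. The parameters.}
Let $\eta_1$ be given by Proposition \ref{prop:disturb} for $t_{\max}=b-1$. Put $t_0=(b-\sigma')/2$. Choose an integer $J\ge1$ so large that $\eta=(b-1-t_0)/J$ satisfies $8\eta<\min(\eta_1,1,t_0)$. Let $t_j=t_0+j\eta$, so that $t_J=b-1$. Choose $\alpha$ as in Lemma \ref{lem:interp}, with this $\eta$ and with $A=b+1$. For large $l$, put
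$$M_l=\sum_{n\in\cN_l}|a_n|,\qquad h_l=\frac1{M_l}\sum_{n\in\cN_l}|a_n|e_{\lambda_n}.$$
Lemma \ref{lem:interp} provides coefficients $c_l(y)$ with $\|e_y-\sum_lc_l(y)h_l\|\le e^{-(b+1)y}$ for large $y$.

We shall choose integers $x_0<x_1<\dots<x_J<x_*$, in this order, and put $x_{J+1}=2x_*$. Set
$$\pi_l=e^{-t_jy_{l+1}}\quad\text{if }x_j\le y_l<x_{j+1},\ 0\le j\le J,$$
and $\pi_l=0$ for all other $l$. Our strategy will satisfy $|z_l|\le\pi_l$. Put $B_0=B(t_0,0)$, and $B_j=B(t_j,x_j)$ for $1\le j\le J$. For every such strategy, Proposition \ref{prop:disturb} gives
\begin{equation}\label{eq:Bj}
\EE_\PP\Big\|\sum_{m\in E_x}a_m\chi_mg_m\Big\|\le B_je^{(b-t_j-8\eta)x},\qquad x\ge0,\quad0\le j\le J.
\end{equation}
Note that $B_0$ depends on none of the $x_i$, and that $B_j$ depends only on $x_j$.

Take $x_0$ so large that the coefficients $c_l(y)$ exist for $y\ge x_0$, that $e^{-t_0x_0}\le1/2$, and that
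\begin{equation}\label{eq:x0}
\sum_{\lambda_n\ge x_0}|a_n|^2e^{-2\lambda_n}\le\frac{\veps^2}{10},\qquad\sum_{\lambda_n\ge x_0}|a_n|e^{-(b+1)\lambda_n}\le\veps.
\end{equation}
By (a), we may also ensure that, whatever the later choices,
\begin{equation}\label{eq:capacity}
\pi_lM_l\ge e^{(b-t_j-\eta)y_l}\quad\text{for }x_j\le y_l<x_{j+1}.
\end{equation}
With the convention $B_{-1}=B_0$, we further require
\begin{equation}\label{eq:xj}
B_{j-1}\sum_{y_l\ge x_j}(y_l+1)e^{-5\eta y_l}\le\frac1{20(J+1)},\qquad0\le j\le J,
\end{equation}
and
\begin{equation}\label{eq:xstar}
B_J\sum_{x\ge x_*}e^{-8\eta x}\le\frac\veps{10}.
\end{equation}
Each of these conditions holds as soon as the point in question is large enough in terms of the preceding one. One more lower bound on $x_1$ is imposed in the next step.

\smallskip\noindent\emph{Step 2. The target.}
Let $g$ be entire and let $\veps'>0$. By Lemma \ref{lem:HB} with $\theta=\sigma'+\eta$, there is a finite sum $\sum_i\gamma_ie_{u_i}$ within $\veps'$ of $g$, with $u_i\ge x_0$ and $\sum_i|\gamma_i|e^{-\theta u_i}\le\veps'$. Put $d_l(g)=\sum_i\gamma_ic_l(u_i)$. Only finitely many $d_l(g)$ are nonzero, all of them with $y_l>x_0$. Since $c_l(u_i)=0$ unless $u_i<y_l$, we have
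$$|d_l(g)|\le\veps'e^{(\sigma'+2\eta)y_l}\le\veps'e^{(b-t_0-\eta)y_l},\qquad\Big\|g-\sum_ld_l(g)h_l\Big\|\le2\veps'.$$
Apply this, with $\veps'$ small enough, to $f$ and to the finitely many $e_{\lambda_m}$ with $\lambda_m<x_0$. Put
$$d_l=d_l(f)-\sum_{\lambda_m<x_0}a_m\chi_m\,d_l(e_{\lambda_m}),$$
and take $x_1$ so large that $d_l\equiv0$ for $y_l\ge x_1$. The $d_l$ are $\cF_{x_0}$-measurable. By \eqref{eq:capacity}, they satisfy, for every $\chi$,
\begin{equation}\label{eq:target}
|d_l|\le\tfrac12\pi_lM_l,\qquad\Big\|\sum_{\lambda_m<x_0}a_m\chi_me_{\lambda_m}+\sum_ld_lh_l-f\Big\|\le\veps.
\end{equation}

\smallskip\noindent\emph{Step 3. The feedback.}
Let $E=\{m\notin\cN:\ x_0\le\lambda_m<x_*\}$ and
$$Y_l=\sum_{m\in E}a_m\chi_mc_l(\lambda_m).$$
Only indices $m$ with $\lambda_m<y_l$ contribute, so $Y_l$ is $\cF_{y_l}$-measurable. It vanishes unless $x_0\le y_l<x_{J+1}$. For these $l$, define
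$$z_l=\frac{d_l-Y_l}{M_l}\quad\text{if }|Y_l|\le\tfrac12\pi_lM_l,\qquad z_l=0\quad\text{otherwise}.$$
For all other $l$ put $z_l=0$. This is a strategy with $|z_l|\le\pi_l$. Let $\PP$ be the associated measure.

Let $x_j\le y_l<x_{j+1}$ and put $i=\max(j-1,0)$, so that $t_j-t_i\le\eta$. We have $|c_l(\lambda_m)|\le e^{\eta y_l}$ and $b-t_i-8\eta>0$. Applying \eqref{eq:Bj} with the index $i$ and with constant functions $g_m$, and summing over $x\le y_l$, we get
$$\EE_\PP|Y_l|\le B_i(y_l+1)e^{(b-t_i-7\eta)y_l}\le B_{j-1}(y_l+1)e^{-5\eta y_l}\,\pi_lM_l.$$
The second inequality uses \eqref{eq:capacity}. By Markov's inequality and \eqref{eq:xj}, with $\PP$-probability at least $9/10$ we have
\begin{equation}\label{eq:cancel}
z_lM_l+Y_l=d_l\quad\text{for all }l.
\end{equation}

\smallskip\noindent\emph{Step 4. Conclusion.}
The density of $\PP$ is bounded, so $D_\chi$ also converges in $L^2(\PP;L^2(K))$. Write
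$$D_\chi=\sum_{\lambda_m<x_0}a_m\chi_me_{\lambda_m}+\sum_{y_l\ge x_0}(z_lM_l+Y_l)h_l+\Delta_1+\Delta_2+\Delta_3,$$
where
\begin{align*}
\Delta_1&=\sum_{y_l\ge x_0}\sum_{n\in\cN_l}|a_n|(\omega_n\chi_n-z_l)e_{\lambda_n},\\
\Delta_2&=\sum_{m\in E}a_m\chi_m\Big(e_{\lambda_m}-\sum_lc_l(\lambda_m)h_l\Big),\\
\Delta_3&=\sum_{x\ge x_*}\sum_{m\in E_x}a_m\chi_me_{\lambda_m}.
\end{align*}
By (P1), the variables $\omega_n\chi_n-z_l$ are orthogonal in $L^2(\PP)$ and have norm at most $1$. Hence \eqref{eq:x0} gives $\EE_\PP\|\Delta_1\|^2\le\veps^2/10$. It also gives $\|\Delta_2\|\le\veps$ everywhere. Next, apply \eqref{eq:Bj} with $j=J$ and $g_m=e^xe_{\lambda_m}$. Since $b-t_J=1$, it follows from \eqref{eq:xstar} that $\EE_\PP\|\Delta_3\|\le\veps/10$.

Thus, with $\PP$-probability at least $7/10$, the identities \eqref{eq:cancel} hold and each $\Delta_i$ has norm at most $\veps$. On this event, \eqref{eq:target} gives $\|D_\chi-f\|\le4\veps$. Since $\PP$ is absolutely continuous with respect to $\bm$, this event has positive $\bm$-measure.
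\end{proof}

\section{Examples of strongly universal Dirichlet series}\label{sec:ex}

Corollary \ref{cor:indep} is the case $D'=0$ of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:rank}]
We may assume that $\eta<1$. Let $\gamma=\lim\log|a_n|/\lambda_n$ and $\kappa=\sigma_a(D)-\gamma$. Since $\gamma\le\sigma_c(D)<\sigma_a(D)$, we have $\kappa>0$. Absolute convergence to the right of $\sigma_a(D)$ shows that at most $e^{(\kappa+o(1))x}$ frequencies lie in $[0,x]$.

Let $\cN$ be the set of all new indices. Then $\nu\le\kappa$ and
$$\sigma_2(D')\le\gamma+\kappa/2\le\sigma_a(D)-\nu/2,$$
which gives (c). Exactly $N-r(N)$ of the first $N$ indices are not new. Hence $\sigma_a(D')\le\gamma+(1-\eta)\kappa<\sigma_a(D)$, which gives (b). The same inequality shows that (a) remains true when the indices outside $\cN$ are removed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ord}]
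Take for $\cN$ the set of primes, which are new indices for the frequency $(\log n)$. We have $\sigma_a(D)=\nu=1$, $\sigma_a(D')<1$ and $\sigma_2(D')\le1/2$. Condition (a) follows from the prime number theorem.
\end{proof}

Since (b) involves one coset at a time, Theorem \ref{thm:main} can also be applied without estimating the rank. For the polynomials below, it removes the independence hypothesis from \cite[Corollary 1.3]{BK} altogether.

\begin{example}
Let $P(X)=X^kQ(X)$ have degree $d$, where $k\ge1$ and $Q\in\ZZ[X]$ is irreducible, of degree at least $2$, with positive leading coefficient. Let $n_0$ be such that $P$ is increasing and at least $1$ on $[p_{n_0},+\infty)$. If $\log|a_n|/\log n\to d-1$, then $D(s)=\sum_{n\ge n_0}a_nP(p_n)^{-s}$ is strongly universal in $\{(1+\sigma_c(D))/2<\Re s<1\}$.
\end{example}

\begin{proof}
Let $\cN$ be the set of $n\ge n_0$ such that $Q$ has no root modulo $p_n$. A transitive permutation group on at least two points contains an element without fixed points. By Chebotarev's theorem, the corresponding primes therefore have a positive natural density among all primes. This gives (a), with $\sigma_a(D)=1$ and $\nu=1/d$. Condition (c) holds because $\sigma_2(D)=1-1/(2d)$.

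For $n\in\cN$, the prime $p_n$ divides $P(p_m)$ only if $m=n$. So $n$ is new, and each coset of $V$ contains at most one $\lambda_m$ with $m\notin\cN$. Since $|a_m|=e^{(1-1/d+o(1))\lambda_m}$, condition (b) follows.
\end{proof}

\section{Counterexamples and further discussion}\label{sec:counter}

\subsection{The conditions on the relations}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $(k_n)$ be a nondecreasing sequence of positive integers such that $\log(2^{k_n})/\log p_n\to c\in[0,1]$. Consider
$$D(s)=\sum_{n\ge2}(-1)^np_n^{-s}-\sum_{n\ge2}(-1)^n2^{3k_n/4}\big(2^{k_n}p_n\big)^{-s}.$$
Its frequency consists of the logarithms of the distinct integers $p_n$ and $2^{k_n}p_n$, arranged in increasing order. Let $\cN$ index the terms of the first sum. These indices are new, $\sigma_a(D)=\nu=1$, and (a) holds. In each of the two sums, the coefficients alternate in sign and are nondecreasing in modulus. We find
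$$\sigma_c(D)=\frac{3c}{4(1+c)},\qquad\sigma_a(D')=1-\frac c{4(1+c)},\qquad\sigma_2(D')=\frac12+\frac c{4(1+c)}.$$
In particular, the line $\Re s=3/4$ lies in $S(D)$. Both sums converge on this line, and they cancel term by term at the points $3/4+2\pi ij/\log2$, $j\in\ZZ$. Every vertical translate of $D$ thus has a zero on the segment $[3/4,\,3/4+2\pi i/\log2]$, and cannot approximate the constant $1$ there. So $D$ is not universal in $S(D)$. Taking $c>0$ small proves (ii).

For (i), we may increase $\delta_N$ and assume that $\delta_N\log N\to\infty$. Take
$$k_n=\Big\lceil4\max_{N\le n^2}\delta_N\log N\Big\rceil.$$
Then $c=0$, so the logarithm of the modulus of the $n$-th coefficient of $D$ is $o(\lambda_n)$. Suppose that $M$ of the first $N$ terms come from the second sum. Then $N-r(N)\le M$ and $2^{k_{M+1}}p_{M+1}\le p_{N+1}$. If $M\ge\sqrt N$, Chebyshev's estimates give $M\lesssim N2^{-k_{M+1}}\le N^{1-2\delta_N}$. In every case, $N-r(N)=O(N^{1-\delta_N})$.
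\end{proof}

It is also not enough to assume (a) for a single value of $\alpha$. Choose a $\QQ$-linearly independent frequency with $\lfloor e^k\rfloor$ points in $[k,k+e^{-k^2}]$ for each $k\ge1$, and let $a_n=(-1)^n$. Then $\sigma_c(D)=0$, $\sigma_a(D)=1$, and \eqref{eq:dens} holds for $\alpha=2$ and every $\beta>0$. However, $D(s+2\pi i)-D(s)$ is bounded in $\{\Re s>0\}$, so $D$ is not universal in $S(D)$.

\subsection{A random model for the left edge}
We use the Littlewood--Offord inequality of Erd\H{o}s \cite{Erd}. It states that if $\xi_1,\dots,\xi_H$ are independent random signs and $v_1,\dots,v_H$ are real numbers with $|v_i|\ge v>0$, then $\sum_i\xi_iv_i$ falls in a given open interval of length $2v$ with probability $O(H^{-1/2})$. Passing to real or imaginary parts, we deduce that for complex $v_i$ with $|v_i|\ge v$,
\begin{equation}\label{eq:LO}
\sup_{z\in\CC}\ \operatorname{Prob}\Big(\Big|\sum_i\xi_iv_i-z\Big|\le1\Big)\lesssim(1+v^{-1})H^{-1/2}.
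\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:strip}]
For each power $N$ of $2$, put $L=\lfloor N^\theta\rfloor$. Divide the primes in $(N,2N]$ into groups of $2L$ consecutive primes, with fewer than $2L$ primes left over. Attach an independent random sign $\xi$ to each group. Give the sign $\xi$ to its first $L$ primes and the sign $-\xi$ to its last $L$ primes. All remaining primes receive the sign $+1$.

The sum of the signs up to $x$ is always $O(x^\theta)$, and there are runs of $L$ equal signs in $(N,2N]$ for large $N$. Hence $\sigma_c(D)=\theta$. Corollary \ref{cor:indep} and the prime number theorem give strong universality in $\{(1+\theta)/2<\Re s<1\}$.

For large $N$, the number of groups is of order $N/(L\log N)$, and their diameters add up to at most $N$. So there is a constant $C_1$ such that $H\gtrsim N/(L\log N)$ of them have diameter at most $C_1L\log N$. Put $T_N=N/(4C_1L\log N)$. Fix $\sigma\in(\theta,(1+\theta)/2)$, and let $s=\sigma+it$ with $t\in[T_N/2,T_N]$. One of these $H$ groups, say $q_1<\dots<q_{2L}$, contributes to $D(s)$ its sign multiplied by
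$$\sum_{i\le L}\big(q_i^{-s}-q_{i+L}^{-s}\big)=s\sum_{i\le L}\int_{q_i}^{q_{i+L}}u^{-s-1}\,du.$$
The argument of $u^{-it}$ varies by at most $1/4$ on $[q_1,q_{2L}]$, and $q_{i+L}-q_i\ge L$. The modulus of this contribution is therefore at least some $v$ with
$$v\gtrsim tL^2N^{-\sigma-1}\gtrsim LN^{-\sigma}/\log N.$$
It follows that $vH^{1/2}\ge N^{(1+\theta)/2-\sigma-o(1)}$. Conditioning on all the other signs and using \eqref{eq:LO}, we get
$$\operatorname{Prob}\big(|D(\sigma+it)|\le1\big)\lesssim N^{-\delta}$$
for some $\delta=\delta(\sigma)>0$, uniformly in $t\in[T_N/2,T_N]$.

This bound is summable over the powers of $2$. By Fubini's theorem, almost surely the proportion of $t\in[T_N/2,T_N]$ with $|D(\sigma+it)|\le1$ tends to $0$. Since $T_{2N}/T_N\to2^{1-\theta}\in(1,2)$, these intervals cover a half-line, and the set $\{t\ge0:\ |D(\sigma+it)|\le1\}$ has density zero. Fix signs for which this holds for every rational $\sigma\in(\theta,(1+\theta)/2)$. Any domain meeting $\{\theta<\Re s<(1+\theta)/2\}$ contains a point with such a real part. At that point, the shifts of $D$ that come within $1/2$ of the constant $1/2$ have density zero, so $D$ is not universal in the domain.
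\end{proof}

\subsection{Two questions}
The examples above show that our hypotheses are sharp as general conditions. They are not claimed to be necessary for an individual series, and we have not characterised the universal series with dependent frequencies.

\begin{question}
For which frequencies and which moduli $|a_n|$ does Theorem \ref{thm:support} hold for every choice of the arguments of the $a_n$?
\end{question}

\begin{question}
Is $\sum_n(-1)^n(p_n-1)^{-s}$ strongly universal in $\{1/2<\Re s<1\}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bag} B. Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.

\bibitem{Bay} F. Bayart, \emph{Universality of general Dirichlet series with respect to translations and rearrangements}, arXiv:2205.05954.

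\bibitem{BK} F. Bayart and A. Kouroupis, \emph{On universality of general Dirichlet series}, Constr. Approx. (2026). Statement numbers refer to arXiv:2402.00656.

\bibitem{BrK} O. F. Brevig and A. Kouroupis, \emph{Mean values, order, and convergence in the Hardy space of Dirichlet series}, arXiv:2609.35496.

\bibitem{BH} F. Broucke and T. Hilberdink, \emph{A mean value theorem for general Dirichlet series}, arXiv:2409.06301.

\bibitem{Cas} J. W. S. Cassels, \emph{Footnote to a note of Davenport and Heilbronn}, J. London Math. Soc. \textbf{36} (1961), 177--184.

\bibitem{Erd} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{Gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{Lan} E. Landau, \emph{Handbuch der Lehre von der Verteilung der Primzahlen}, Teubner, Leipzig, 1909.

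\bibitem{LSS} A. Laurin\v{c}ikas, W. Schwarz and J. Steuding, \emph{The universality of general Dirichlet series}, Analysis (Munich) \textbf{23} (2003), 13--26.

\bibitem{Mat} K. Matsumoto, \emph{A survey on the theory of universality for zeta and $L$-functions}, arXiv:1407.4216.

\bibitem{Mine} M. Mine, \emph{New developments toward the Gonek conjecture on the Hurwitz zeta-function}, arXiv:2305.01262.

\bibitem{SS} A. Sourmelidis and J. Steuding, \emph{On the value-distribution of Hurwitz zeta-functions with algebraic parameter}, arXiv:1807.04124.

\bibitem{Vor} S. M. Voronin, \emph{A theorem on the ``universality'' of the Riemann zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 475--486.

\end{thebibliography}
\end{document}
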